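# Social Learning with Endogenous Timing on the Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents on a network choose when, if ever, to take an irreversible action whose payoff depends on an unknown state. Hann-Caruthers, Pan and Tamuz showed that on the line the probability of a correct decision stays bounded away from one, however patient the agents are. They asked whether the same holds on the ladder. We show that it does not: for an explicit family of bounded signals, the ladder has equilibria in which every agent is correct with probability arbitrarily close to one. We also extend their bound from the line to every chain of bounded groups joined by single links.

## 1 Introduction

An agent who takes an irreversible action passes information to her neighbors once, and can pass nothing afterwards. On a narrow network, a few early adopters can therefore cut everyone on one side off from what is learned on the other.

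Hann-Caruthers, Pan and Tamuz (2024), henceforth HPT, show that this prevents learning on the line. For every bounded signal distribution there is a $\bar p<1$ such that no agent is eventually correct with probability above $\bar p$, whatever the equilibrium and the discount factor. They leave open whether this theorem applies to the *ladder*, which consists of two parallel lines with corresponding agents linked.

We show that it does not. For a fixed binary signal distribution we construct equilibria on the ladder in which every agent's error probability tends to zero as the agents become patient. Learning thus needs neither a rapidly growing network nor high degrees: width two and degree three are enough.

The second line is essential. We prove that the bound of HPT holds for every chain of bounded groups in which consecutive groups share a single link, whatever cycles the groups contain. In particular, deleting an arbitrarily sparse periodic set of links from one side of the ladder destroys learning.

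### 1.1 Related literature

The model and the question come from HPT. They prove the negative result for trees with finitely many branch points. They prove positive results for symmetric equilibria on directed regular trees and for agents of high degree. We use two of their ideas. One is that adoption times can encode signals, as in their non-equilibrium protocol for the line. The other is their inductive argument that adoption across an edge of a tree is good news.

That an agent delays only if some future observation could reverse her decision goes back to Bernanke (1983), and to Chamley and Gale (1994) in social learning. As in the latter paper, our first adopters randomize. Their neighbors carry out a version of the sequential test of Wald (1945).

Cover (1969) and Drakopoulos, Ozdaglar and Tsitsiklis (2013) study learning with finite memory when the order of moves is fixed. Our use of long strings of identical signals resembles their protocols, and our bound for chains is related to the impossibility of learning from one-bit messages. Rospuskova, Tamuz and Zhang (2026) show that bottlenecks of any bounded size obstruct coordination in a different game. In our setting, one link and two links behave differently.

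## 2 Model

The state $\theta\in\{H,L\}$ is uniformly distributed. Each agent receives a private signal, and signals are i.i.d. given $\theta$. Signals are *bounded* if the posterior they induce lies in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$.

Agents are the vertices of an undirected graph of finite degree. In each period $t=0,1,\ldots$, an agent who has not yet adopted may do so. She knows her signal and her neighbors' actions in earlier periods, and she may randomize. If she adopts in period $\tau_i$, she receives $\delta^{\tau_i}$ in state $H$ and $-\delta^{\tau_i}$ in state $L$. Never adopting yields zero.

As in HPT, an equilibrium is a Bayes–Nash equilibrium, and the probability that agent $i$ is *eventually correct* is
$$p_i=\mathbb P[\theta=H,\ \tau_i<\infty]+\mathbb P[\theta=L,\ \tau_i=\infty].$$

The ladder has agents $\mathbb Z\times\{0,1\}$. Agent $(n,s)$ is linked to $(n\pm1,s)$ and to her *partner* $(n,1-s)$. We call $n$ her *column*, and we call the two copies of $\mathbb Z$ the lower and upper *rails*.

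A binary signal equals $+$ with probability $\alpha$ in state $H$ and $\beta<\alpha$ in state $L$, and equals $-$ otherwise. Its log-likelihood ratios are $h$ and $-\ell$, where
$$h=\log\frac\alpha\beta,\qquad \ell=\log\frac{1-\beta}{1-\alpha}.$$

## 3 Results

Our main result concerns signals for which bad news is rare but strong:
$$\beta\ge\frac45,\qquad 0<1-\alpha\le\frac{1-\beta}{10},\qquad \ell/h\text{ is irrational}.\tag{1}$$
The last condition excludes a null set of parameters. An example is $\alpha=0.98$ and $\beta=0.8$, for which an isolated agent is correct with probability $0.59$.

**Theorem 1.** *Let the network be the ladder, and let the signals satisfy (1). For every $\underline p<1$ and every $\delta<1$ close enough to one, there is an equilibrium in which $p_i\ge\underline p$ for every agent $i$.*

These signals are bounded, so Theorem 1 of HPT does not extend to the ladder.

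Call a network an *$M$-chain* if its agents can be partitioned into groups $(C_n)_{n\in\mathbb Z}$ of size at most $M$, with exactly one link between $C_n$ and $C_{n+1}$ and no other links between different groups. The line is a $1$-chain.

**Theorem 2.** *Let the network be an $M$-chain, and let private posteriors lie in $[\varepsilon,1-\varepsilon]$. For every discount factor, every equilibrium and every agent $i$,*
$$p_i\le 1-\frac12\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^{5M}.$$

Removing every $k$-th link of one rail turns the ladder into a $2k$-chain. For any $k$, this rules out the conclusion of Theorem 1.

The idea behind Theorem 2 is that a bounded group cannot stop false adoptions without stopping a comparable number of correct ones. Nor can it start correct adoptions without starting a comparable number of false ones. The proof is in Appendix B.

## 4 Equilibria on the ladder

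This section describes the construction behind Theorem 1. The proof is in Appendix A.

Widely spaced agents, the *seeds*, adopt in period zero with small probability. A seed's adoption starts a sequential test along the lower rail, while the agents on the upper rail wait for the result. If the test succeeds, adoption spreads along both rails in both directions. If it fails, the upper rail is still unused, so a success elsewhere can pass through. This is what the line lacks. Each agent can benefit from many independent tests, and false successes are rare.

The difficulty is to make agents reveal their signals once the evidence is already favorable. In our test, an agent with signal $+$ adopts at once, and an agent with signal $-$ adopts at a later, prearranged time. The second agent will wait only if she might learn something in the meantime that overturns all her evidence.

To create this possibility we place seeds in pairs. A success of one seed's test sends a wave of adoptions to the other. If the wave arrives just before the prearranged time, it polls a long row of agents, and it stops if all of them have signal $-$. The row is long enough for this event to deter the agent with signal $-$, but not an agent with signal $+$ who imitates her. The event is very unlikely, but a patient agent waits for it.

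Two further problems arise. Agents with less evidence would also like to trigger the poll, so the wave is delayed, and misses the poll, unless the test has reached the right place. Some successes also carry only weak evidence, so each wave passes through a series of polls that either stop it or make it very convincing. A single device, which we call a switch, performs all three tasks.

## 5 Conclusion

A linear shape does not by itself prevent learning. Single links at bounded intervals do, for every bounded signal, whereas two parallel links can support learning by all agents.

Theorem 1 has three limitations. It requires (1), and we do not know whether it holds for symmetric binary signals. It concerns one equilibrium rather than all of them. Finally, it uses the solution concept of HPT, and we do not claim that the strategies are sequentially rational after histories of probability zero.

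## References

Bernanke, B. S. (1983). Irreversibility, uncertainty, and cyclical investment. *Quarterly Journal of Economics* 98, 85–106.

Chamley, C. and D. Gale (1994). Information revelation and strategic delay in a model of investment. *Econometrica* 62, 1065–1085.

Cover, T. M. (1969). Hypothesis testing with finite statistics. *Annals of Mathematical Statistics* 40, 828–835.

Drakopoulos, K., A. Ozdaglar and J. N. Tsitsiklis (2013). On learning with finite memory. *IEEE Transactions on Information Theory* 59, 6859–6872.

Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proceedings of the American Mathematical Society* 3, 170–174.

Hann-Caruthers, W., M. Pan and O. Tamuz (2024). Network and timing effects in social learning. arXiv:2412.07061.

Rospuskova, O., O. Tamuz and J. Zhang (2026). Local global games and network common learning. arXiv:2607.28821.

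Wald, A. (1945). Sequential tests of statistical hypotheses. *Annals of Mathematical Statistics* 16, 117–186.

## Appendix A. Proof of Theorem 1

We prescribe behavior up to a large time, fill in the rest with a fixed point, and check that no agent wants to depart from the prescription.

### A.1 Conventions

Write $\mathbb P_H,\mathbb P_L$ for probabilities conditional on the state. The *weight* of an event $A$ is $\log(\mathbb P_H[A]/\mathbb P_L[A])$. An agent's weight is the weight of all she knows, including her signal.

By (1), $e^h\le5/4$ and $e^\ell\ge10$, so $\ell>10h$. Let
$$\Theta=\log\frac{1+e^h}2\in(0,h),\qquad g=\log\frac{1-(1-\alpha)^2}{1-(1-\beta)^2}>0.$$
Fix $\gamma\in(0,h/4)$ and an interval $I\subset[\Theta+\gamma,h-\gamma]$ of positive length such that
$$|\zeta+ng-(\ell+\Theta-h)|>\gamma\quad\text{for all }\zeta\in I\text{ and integers }n\ge0.\tag{2}$$
This is possible because the points to be avoided form a discrete set.

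We choose, in order, a small $\sigma>0$, large numbers $N$, $J$ and $B$, and finally $\delta$ close to one. Constants in $O(\cdot)$ depend only on the signal. The letter $C$ denotes constants that depend only on the signal and $N$. We write $o(1)$ for quantities that, with $\sigma$ and $N$ fixed, are made arbitrarily small by the choice of $J$, $B$ and $\delta$.

### A.2 The test

For a word $u$ with $a$ pluses and $b$ minuses, let $x(u)=h+ah-b\ell$. The first term accounts for the seed's signal. The test reads signals until the word read has $x<h$, a *failure*, or contains $N$ pluses, a *success*. The finitely many words at which it continues are *nodes*. By irrationality, only the empty word has $x=h$.

The walk $x$ has positive drift in state $H$ and negative drift in state $L$. So the probability $q_N$ of success in state $H$ is bounded away from zero, while that in state $L$ tends to zero. Choose $N$ so that the latter is at most $\sigma^2q_N$, and so that $(N+1)h\equiv\zeta\pmod\ell$ for some $\zeta\in I$. Every success then has $x=j\ell+\zeta$ for an integer $j\ge1$.

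**Lemma 1.** *For every node $u$,*
$$F(u):=\sum_{\text{failures }v\text{ extending }u}\mathbb P_L[v\mid u]\,(e^{x(v)}-1)<0.$$
*That is, reaching $u$ and then failing has negative weight, counting the seed's signal.*

*Proof.* We use backward induction. The step is immediate unless $u-$ is a failure with $x(u-)\ge0$. In that case $\ell<x(u)<\ell+h$.

The words $u{+}$, $u{+}{+}$, $u{+}{-}$, $u{+}{+}{-}$ and $u{+}{-}{+}$ then have $x>h$ and $x\bmod\ell\in(h,3h)$, so they are nodes. The words $u{+}{-}{-}$, $u{+}{+}{-}{-}$ and $u{+}{-}{+}{-}$ are failures with $e^x<e^{3h-\ell}<1/5$. By induction, the remaining branches contribute at most zero. Hence
$$\frac{F(u)}{1-\beta}\le e^h-1-\frac45(1-\beta)(\beta+2\beta^2).$$
This is negative, since $e^h-1<\frac54(1-\beta)$ and $\beta+2\beta^2>2$. ∎

Call a node $u$ a *delay node* if $x(u)>h+\ell$, so that $u-$ is again a node. Otherwise call it a *dropout node*.

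Order words lexicographically, with $+$ before $-$ and each word before its extensions. List the successes in this order as $v_0,\ldots,v_R$. For $k\ge1$ write $v_k=u_k{-}{+}\cdots{+}$. Then $u_1,\ldots,u_R$ are the delay nodes, each listed once. A node belongs to *round $k$* if appending pluses to it leads to $v_k$.

### A.3 Waves and switches

The *default rule* tells an agent to adopt in period $t+1$ if and only if one of her neighbors newly adopts in period $t$. Agents follow it except where we say otherwise.

Number the columns in a direction of travel. An adoption in column $n$ and period $t$ has *lag* $t-n$. A *wave* with lag $d$ consists of adoptions at lag $d$ on one rail, the *lead*. They are followed at lag $d+1$ by the agents on the other rail who have not yet adopted. The default rule propagates waves.

A *switch* is meant for waves with a given direction, lead and lag $d$. It has a length $K\ge2$ and a type $m\in\{0,1,2\}$, and it occupies columns $1,\ldots,K+m+1$. The trailing agents in columns $1,\ldots,K+m$ are *collectors*. The lead agents in columns $K+1,\ldots,K+m+1$ are *gates*. The default rule has two exceptions.

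- Suppose a collector sees her partner adopt at lag $d$ and has seen nothing else. She then adopts if and only if her signal is $+$. For the first collector, this rule applies instead when she sees her partner and her upstream neighbor adopt together at that time.
- Suppose a gate sees her upstream neighbor adopt at lag $d$ and has seen nothing else. She then adopts if and only if her signal is $+$ and she is not the last gate.

The lead therefore stops at some gate. If a collector in an earlier column has signal $+$, the wave *survives*. It continues with the other lead and lag $d+1$, and everyone in the switch adopts. Otherwise the wave *dies*, leaving those collectors and that gate waiting.

Let the entering wave have weight $y$, and put $z_0=y-K\ell$. Death at the $k$-th gate has weight
$$z_k=z_0+(k-1)(h-\ell)-\ell\quad(1\le k\le m),\qquad z_{m+1}=z_0+m(h-\ell).$$
The switch is *tuned* to $y$, its *nominal weight*, if $y-\ell\ge\Theta+\gamma$ and
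$$z_0-\Theta\in\begin{cases}[\gamma-h-\ell,\ -h-\gamma]&\text{if }m=0,\\ [\gamma,\ \ell-2h-\gamma]&\text{if }m=1,\\ [\ell-h-\gamma,\ \ell-h+\gamma]&\text{if }m=2.\end{cases}$$
Substitution shows that a tuned switch satisfies
$$\max\{z_1,\ldots,z_m,\ z_{m+1}+h\}\le\Theta-\gamma,\tag{3}$$
$$\min\{z_1,\ldots,z_{m+1}\}+h+\ell\ge\Theta+\gamma,\tag{4}$$
$$y-2\ell\ge z_0\ge\Theta+\gamma\quad\text{if }m\ge1.\tag{5}$$

In a *series* of switches, each switch is meant for, and tuned to, the wave that survives the previous one.

**Lemma 2.** *For each $j\ge1$ there is an infinite series whose nominal weights start at $y_0=j\ell+\zeta$ and satisfy $y_n\uparrow\infty$ and $y_{n+1}-y_n\to0$. If $j\ge2$, the first switch can be taken of type 1.*

*Proof.* Let $D_\theta$ be the conditional probability of death in a tuned switch. Then $D_H\le e^{-\ell}D_L$ and $(1-\beta)^{K+1}\le D_L\le(1-\beta)^K$, where $|K-y/\ell|\le2$. Survival adds $\log\frac{1-D_H}{1-D_L}$ to the weight. This increment is bounded away from zero on bounded sets of $y$, and it vanishes as $y\to\infty$.

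It remains to find tuned switches. Every $y\ge2\ell+\Theta-h+\gamma$ has one: use type 0 if $y-\Theta+h$ is at distance at least $\gamma$ from $\ell\mathbb Z$, and type 2 otherwise. If $j\ge2$, start with type 1 and $K=j$. If $j=1$, start with type 0 and $K=2$. Each such switch adds $g$, so by (2) we can repeat it until $y\ge2\ell+\Theta-h+\gamma$. ∎

### A.4 The script

Let $S$ be an even integer nearest to $\sigma/|\log\delta|$. Identical blocks of columns, the *cores*, are centered at the points of $S\mathbb Z+\frac12$. Their size will not depend on $\delta$. Each core consists of two mirror-image *halves*, separated by plain columns. Going outward, a half contains

> inner boosters, seed, first testers, zones, outer boosters.

The seed is the lower agent of column $0$, and columns are numbered outward. Each node has a *tester* on the lower rail. The tester of the empty word is in column $1$. The tester of any other dropout node is in the column after its parent's tester. Each delay node has its own *zone*, containing its tester, and the zones appear in lexicographic order.

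We use four kinds of switches. Any two switches are separated by at least three plain columns from each other and from the seed and first testers. The lags $d_k$ are defined below.

- *Outer booster $k$*, for $0\le k\le R$, is a series starting from $x(v_k)=j\ell+\zeta$. It is meant for the outward wave with lower lead and lag $d_k$. It has an odd number of switches and final weight at least $B$. Its first switch has type 1 if $j\ge2$.
- *Inner booster $k$*, for $0\le k\le R$, is a series starting from $x(v_k)$. It is meant for the inward wave, with upper lead, started by success $v_k$. It has an even number of switches and final weight $Y_k\ge B$. For $k<R$ we stop it at a point where a type 1 switch can be tuned to $Y_k+x(u_{k+1})$. Lemma 2 allows this.
- *Screen $k$*, for $1\le k\le R$, begins the zone of $u_k$. It is a series starting from $Y_{k-1}$, meant for the outward wave with upper lead and lag $d_k-1$. Its number of switches is even and exceeds that of every outer booster by at least four.
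- *Probe $k$*, for $1\le k\le R$, completes that zone. It is one type 1 switch tuned to $Y_{k-1}+x(u_k)$, also meant for the outward wave with upper lead and lag $d_k-1$. Its first collector is the tester of $u_k$.

Since $B$ is large, the dropout testers of round $k\ge1$ all lie before the gates of probe $k$.

The test is carried out by a *run* of adoptions on the lower rail, under three further exceptions to the default rule.

1. A seed with signal $+$ *fires*, meaning that she adopts in period $0$, with probability $\epsilon$.
2. Suppose the tester of a node of round $k$ sees her inner neighbor adopt at lag $d_k$, and nothing else. She then adopts if and only if her signal is $+$. A tester of a delay node $u_{k'}$ who declines adopts at lag $d_{k'}$ if she has seen nothing more. If she instead sees her partner adopt at lag $d_{k'}-1$, she waits as the first collector of probe $k'$.
3. An upper agent who sees only her partner adopt, at a time when the run can pass there, waits unless this adoption completes a success. The seed's inner neighbor also waits when the seed fires. We call these agents *watchers*.

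After a success, the default rule starts an outward wave with lower lead and an inward wave with upper lead. If the inward wave of success $v_k$ survives its booster, we call it the *messenger of round $k+1$*. Set $d_0=0$, and define $d_{k+1}$ so that this messenger has lag $d_{k+1}-1$ in the other half.

We place the halves so far apart that all activity of one round in a half ends before the next round's begins. A column and a time then identify the current word of the run. Fix a time $T_0$, independent of $\delta$, by which all activity in and next to a core has ended.

Let $T=\lfloor(J+\frac14)S\rfloor$. The *script* consists of the rules above before period $T$, together with two more.

- An agent is *frozen*, and never adopts, if by period $T$ she faces a history that has probability zero under these rules.
- An agent who has seen no adoption since period $T_0$ does not adopt in periods $T,\ldots,2T-1$.

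All other choices from period $T$ on are left free. The histories that have probability zero are the same for all $\epsilon\in(0,1)$.

Let $\pi=\epsilon\alpha q_N$ be the probability in state $H$ that a half, left alone, succeeds. We restrict $\epsilon$ so that
$$(1-\gamma)\pi^*\le\pi\le(1+\gamma)\pi^*,\qquad \pi^*=\frac{\sigma(e^h-1)}4.\tag{6}$$
In particular, $\epsilon=O(\sigma)$.

### A.5 Play under the script

The order of the zones gives the following property.

**(O)** *Before round $k$, the run enters the zone of $u_k$ only on its way to the tester of $u_k$.*

Indeed, suppose its next node on entering is $v\ne u_k$. Then $v$ is a delay node that follows $u_k$ and does not extend it. At their first difference $v$ has $-$ and $u_k$ has $+$, so $v$ belongs to a round after $k$.

Consider the messenger of round $k$. If the receiving half has already succeeded, the messenger ends on meeting that half's inward wave, or the switch where that wave died. Otherwise it travels along the upper rail and overtakes the run, if there is one. For $k=R+1$ it meets no switch meant for it. For $k\le R$, property (O) leaves three possibilities.

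**(i)** The run has not entered the zone of $u_k$. The messenger goes through screen $k$. If it survives, its lag is too large for any later switch of this round.

**(ii)** The tester of $u_k$ is waiting. The lower agents in the screen have already adopted, so the messenger passes it unchanged and enters probe $k$. If it survives, it has lower lead and lag $d_k$, and it goes on to outer booster $k$. Should it first meet a tester of round $k$ with signal $-$, the upper rail takes over at lag $d_k+1$, and it skips that booster's first switch. This cannot happen if $x(v_k)=\ell+\zeta$, because then round $k$ has only dropout nodes.

**(iii)** The tester of $u_k$ had signal $+$, and the run crossed the whole zone. The messenger keeps lag $d_k-1$ and triggers no switch.

Every wave that leaves a core has upper lead. It therefore crosses at unit speed any core in which neither half succeeded.

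The *record* of a core lists which seeds fired, the signals its testers acted on, and the gate, if any, at which each wave died. It determines the waves that leave the core and the histories of the core's agents who have not adopted by $T_0$.

**Lemma 3.**

*(a) The event that a wave triggers a given switch has weight within $O(\sigma)$ of the nominal weight. For a probe, this is the weight before the first collector's signal is counted.*

*(b) Every record has weight at least $-C$. If a wave leaves the core, the record has weight at least $B-C$.*

*(c) In state $H$, the probability that some wave dies in a given core is $O(\sigma^3)$.*

*Proof.* (a) The halves evolve independently until a messenger arrives. So the nominal weight is exact for a probe. For an inner booster or a screen, the nominal weight accounts for one half only. The other half multiplies the probability in each state by a factor in $[1-\epsilon,1]$, since it does not interfere unless its seed fires.

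The same holds for the wave that success $v_k$ sends into outer booster $k$, but here we must add case (ii). Let $P_\theta$ be the probability that the seed fires and the testers' signals spell $v_k$. Case (ii) requires the seed to fire, the testers to spell $u_k-$, and the other half to produce $v_{k-1}$. The last event has probability at most $\epsilon\,\mathbb P_\theta[+]^{N+1}$. So case (ii) has probability at most $\epsilon\,\mathbb P_\theta[+]P_\theta$. Since the first switch is survived with probability at least $\mathbb P_\theta[+]$, this is a relative correction of at most $\epsilon$ at every switch.

(b) Seeds and testers contribute at least $-C$. Surviving a switch adds the increase in nominal weight, and dying lowers the nominal weight to no less than $-2\ell$. A wave's nominal weight starts below $C$. It jumps by at most $C$ on entering a probe, and it restarts below $C$ on entering an outer booster. So each of the at most four waves contributes at least $-C$. A wave that leaves has survived a booster and contributes at least $B-C$.

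(c) By (a) and (3), each death has weight at most $h$. Each success starts two waves, and the expected number of successes in state $L$ is at most $2\sigma^2\pi$. So the probability in question is at most $4e^h\sigma^2\pi$. ∎

### A.6 The value of waiting

We now consider one agent's incentives when all others obey the script. A wave is *distant* for her if it comes from a core to which she does not belong.

**Lemma 4.** *If the script tells an agent to adopt in period $t<T$ in response to a distant wave, doing so is optimal.*

*Proof.* Suppose she waits. We claim that what she sees before period $t+S/8$ is determined by the records of the nearest $2J+3$ cores. If $t\le T-S/8$, this holds because the script uses no signals outside the cores or after $T_0$.

Otherwise she is between about $S/8$ and $S/4$ columns past a core, and nobody in the next $S/3$ columns downstream has adopted. If she leads, her partner sees a lower adoption without an upper one, and is frozen. If she trails, her downstream neighbor sees an upper adoption without a lower one, and is frozen. In both cases she sees nothing more before $t+S/8$. This proves the claim.

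By Lemma 3(b), her weight stays above $B-(2J+3)C-\ell$ throughout this interval. For large $B$, her expected undiscounted payoff from adopting therefore exceeds $\delta^{S/8}$ after every observation in it. Adopting at $t$ is then better than adopting later in the interval, and better than anything she can obtain after it. ∎

Consider a core agent who has not adopted before $T_0$, possibly against the script. Her *outcome* is her signal together with what she has seen by then.

- An outcome is *good* if adopting in period $T_0$ is optimal.
- An outcome is *bad* if it occurs under the script, continuing with the script is optimal, and this beats adopting at $T_0$ by an amount bounded away from zero as $\delta\to1$.

Here the script is understood to include optimal free choices. To show that an outcome is good, it suffices to give the agent extra information and show that adopting is optimal in each resulting case.

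Let $\rho$ be the number of periods after $T_0$ until she can first react to a distant wave, with $\rho=\infty$ if she cannot do so before $T$. Let $\lambda=\mathbb E_H[1-\delta^\rho]$. Probabilities and expectations here are conditional on her outcome.

**Lemma 5.** *Fix $c>0$ independent of $J$, $B$ and $\delta$, and consider an outcome of weight $x$.*

*(a) If $e^x\lambda\ge1+c$, it is good.*

*(b) If it occurs under the script, $e^x\lambda\le1-c$, and $e^x\,\mathbb P_H[\rho=\infty]\le\frac12$, it is bad.*

*Proof.* By Lemma 3(b), in state $L$ the probability that a wave leaves another core within distance $2T$ is $o(1)$. Also $\delta^T=o(1)$.

(a) Normalize the mass of state $H$ to one, so that adopting now yields $1-e^{-x}>0$. Consider a plan that adopts after $t$ periods if nothing has been seen. Since $\rho\ge S/2$, a plan with $t<S/2$ is no better than adopting now. Any other plan yields at most $\mathbb E_H[\delta^{\rho\wedge t}]-e^{-x}\delta^t+o(1)$.

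Since $1-\delta^{\rho\wedge t}\ge(1-\delta^\rho)(1-\delta^t)$, adopting now beats such a plan by at least
$$(1-\delta^t)(\lambda-e^{-x})-o(1).$$
This is positive, because $1-\delta^t$ and $\lambda$ are both at least $\sigma/4$.

(b) Normalize the mass of state $L$ to one. After seeing nothing, adopting in a period from $T$ to $2T-1$ has undiscounted payoff at most $\frac12-1+o(1)<0$. So the script's restriction in those periods costs nothing.

By Lemma 4, it remains to compare the script with the plans "adopt at $\rho\wedge t$" for $t\le T-T_0$. Their payoffs $U(t)$ satisfy
$$U(t)-U(t+1)=(1-\delta)\delta^t\big(e^x\,\mathbb P_H[\rho>t]-\mathbb P_L[\rho>t]\big).$$
The bracket is nonincreasing in $t$, since her weight is positive after every arrival. Hence $U$ is largest at $t=0$ or at $t=T-T_0$. The script is at least as good as the latter plan. It beats the former by at least $1-e^x\lambda-o(1)\ge c/2$. ∎

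We next estimate $\lambda$. Put $r=e^{-\sigma}$, and let $w=(1-\pi)^2$ be the probability in state $H$ that a core has no success. If a core has a success and no death, waves leave it on both sides. By Lemma 3(c), ignoring deaths changes $\lambda$ by $O(\sigma^3)\sum_jr^j=O(\sigma^2)$.

Thus, up to $O(\sigma^2)$, a core agent whom distant waves can reach from one side, or from both sides, has $\lambda$ equal to
$$\lambda_1=\frac{1-r}{1-rw}=\frac{\sigma}{\sigma+2\pi}+O(\sigma),\qquad \lambda_2=\frac{1-r}{1-rw^2}=\frac{\sigma}{\sigma+4\pi}+O(\sigma),$$
respectively. In both cases $\mathbb P_H[\rho=\infty]=O(\sigma)$. By (6),
$$|\log(1/\lambda_1)-\Theta|\le\gamma/8+O(\sigma).\tag{7}$$

Consider an agent outside the cores, at distance $aS$ from the nearest one, with $0\le a\le\frac12$. Counting time from zero, and again up to $O(\sigma^2)$, she has
$$\lambda=\frac{(1-r^a)+w(r^a-r^{1-a})+w^2(r^{1-a}-r)}{1-rw^2}=w\lambda_2+O(\sigma^2).\tag{8}$$
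To see the last equality, note that the numerator is $1-r$ times an average of $1,w,w^2$, with coefficients $a,1-2a,a$ up to $O(\sigma)$.

### A.7 The fixed point

Restrict every agent to mixed strategies that obey the script, and every seed to (6). These strategy sets are convex and weakly compact. Payoffs are affine in an agent's own strategy. They are continuous, because of discounting and because her play up to any period depends on finitely many decisions.

Translation by $S$ and the reflection $n\mapsto1-n$ generate a group that preserves the script and acts freely on the agents, with finitely many orbits. Choose a strategy for one agent in each orbit and extend by symmetry. The best-response correspondence of these agents has a closed graph and nonempty convex values. Such a correspondence, from a nonempty compact convex subset of a locally convex Hausdorff space to itself, has a fixed point (Glicksberg, 1952). Fix one. All seeds then use the same $\epsilon$.

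Let $Q$ be the event that the other half, left alone, sends no messenger. Then $\mathbb P_L[Q]=1-o(1)$. Let $\lambda_Q$ be the value of $\lambda$, given $Q$, for a seed who does not fire, and put
$$\Lambda=\mathbb P_H[Q]\lambda_Q=(1-\pi)\lambda_2+O(\sigma^2).$$
The gain from firing, for a seed with signal $+$, is proportional to $e^h\Lambda-1+o(1)$. For small $\sigma$ this is positive at the lower end of (6) and negative at the upper end. So $\pi$ is interior, the seeds are indifferent, and
$$e^h\Lambda=1+o(1),\qquad e^h\lambda_2=1+\pi+O(\sigma^2).\tag{9}$$

**Lemma 6.** *At this fixed point the following hold for core agents.*

*(a) An outcome is good if its weight is at least $\Theta+\gamma/2$ and distant waves can reach the agent from at most one side.*

*(b) The outcome of an agent who is left waiting by a death, and sees nothing more, is bad.*

*(c) Suppose the outcome is the intersection of $Q$ with an event of weight $x$ in the agent's own half, on which that half does not succeed. Let $x$ range over a finite set that depends only on the signal and $N$. The outcome is good if $x>h$. It is bad if $x<h$ and it occurs under the script.*

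*(d) For an agent other than a seed, seeing nothing at all is bad.*

*Proof.* Part (a) follows from (7) and Lemma 5.

For (b), her weight is at most $\Theta-\gamma+O(\sigma)$, by (3) and Lemma 3(a). She is cut off upstream, and with probability $1-O(\sigma)$ the rest of the core is passable downstream. Apply (7) and Lemma 5.

For (c), under the script distant waves reach her in the same cases as they reach a seed who did not fire, and within a bounded number of periods of the same time. A deviation can only obstruct them. By (9), the product of her likelihood ratio and $\lambda$ is therefore at least $e^{x-h}+o(1)$, with equality under the script. Apply Lemma 5.

For (d), let $a_\theta$ and $a'_\theta$ be the probabilities that each half, left alone, causes an adoption she sees. She sees nothing with probability $1-a_\theta-a'_\theta+O(\sigma^2)$. Both $a_H$ and $a_H'$ are at least $\pi-O(\sigma^2)$, since a success without deaths reaches everyone.

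At most one of the two runs can be visible to her. So we may take $a'_L=O(\sigma^2)$. Also $a_L\le e^{-h}a_H+O(\sigma^2)$, since every node has $x\ge h$. Her weight is thus at most $h-(2-e^{-h})\pi+O(\sigma^2)$, and $\lambda=\lambda_2+O(\sigma^2)$. By (9), the product in Lemma 5 is at most $1-(1-e^{-h})\pi+O(\sigma^2)$, which is below one for small $\sigma$. ∎

### A.8 Incentives in a core

**Lemma 7.** *Suppose that, on the path of play, the script tells a core agent other than a seed to wait in a period $t\le T_0$. Then some bad outcome is consistent with her information.*

*Proof.* If she has seen nothing, use Lemma 6(d). If she is waiting in a switch, the wave may die, so use Lemma 6(b).

If she is a watcher, she sees nothing more exactly when the run fails and no messenger comes. By Lemma 1, the event in her own half has weight below $h$, even if her signal is $+$. A tester who declines at a dropout node $u$ likewise has weight $x(u-)<h$ from her own half. Lemma 6(c) applies to both.

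Finally, suppose she is the tester of $u_k$ and is waiting for round $k$. With positive probability the messenger of round $k$ arrives and dies in probe $k$. Use Lemma 6(b). ∎

**Lemma 8.** *Suppose that, on the path of play, the script tells a core agent to adopt in a period $1\le t<T_0$. Then every outcome she can reach by waiting instead is good.*

*Proof.* Tell her whether she is part of the run or of a wave. In the latter case, tell her also its direction, lead and lag.

An agent in a wave is cut off upstream by the column in which the wave began. The exception is the upper agent of that column. If she waits, her outer neighbor is frozen, so she too is cut off on one side. For agents in waves it therefore suffices, by Lemma 6(a), to show that the weight stays at least $\Theta+\gamma-O(\sigma)$.

*Case 1: she is in a wave, but not in a switch triggered by that wave.*

Suppose she trails and waits. Her downstream neighbor then sees a partner's adoption with no upstream adoption. Under the script, this is seen only by upper agents beside the run and by collectors other than the first. So either that neighbor is frozen, or the lead is mistaken for the run.

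Suppose she leads and waits. Either the wave stops at her, or her partner carries it on with the lag increased by one, and she trails this new wave. By (i)–(iii), the new wave meets a switch meant for it in her column in just one situation. This is a messenger of kind (iii) in the first switch of an outer booster, and that switch involves at most $C$ signals.

Thus, if her wave is a messenger, she learns at most the following: whether the receiving seed fired, testers' signals, the signals in one such switch, and the fate of an opposing inward wave. As in Lemma 3(b), her weight stays above $B-C$.

If instead her wave comes from a success in her own half, it is past all the testers of its round or is moving inward, so it cannot be mistaken for the run. She can learn only whether the other half sends a messenger. Its absence costs $O(\sigma)$, and its arrival leaves her with weight at least $B-C$. The wave has weight at least $\ell+\zeta-O(\sigma)$, so hers stays at least $\zeta-O(\sigma)$.

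*Case 2: she is in a switch triggered by her wave.*

Let the switch have lag $d$ and nominal weight $y$. By Lemma 3(a), we may compute with nominal weights.

(a) Suppose she is the lead agent in a column $j\le K$. If $m=0$ and she waits, her partner sees either nothing or an upstream adoption at lag $d+1$ without hers. No wave or run produces the latter history in these columns. (This is why an outer booster starts with type 1 whenever a messenger can reach it with lag $d_k+1$.) So her partner does not respond, and her weight remains at least $y-\ell$.

If $m\ge1$, she can learn whether one of the $j-1$ earlier collectors has signal $+$. Her weight is at least $y-j\ell\ge z_0$, which suffices by (5).

(b) Suppose she is a collector whose partner has adopted. A collector who waits under the script has two possible observations. If she sees no response from the later collectors, her weight is at least $\min_{k\ge1}z_k$. If she learns that the first $+$ belongs to a given later collector, her weight is at least $\min_{k\ge1}z_k+h+\ell$. She is told to adopt in the second event, and (4) applies.

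A collector is told to adopt at once when she or an earlier collector has signal $+$. If she waits, later agents behave as though all these signals were $-$. Her weight then exceeds that of a waiting collector with the same later observations by at least $h+\ell$. Again (4) applies.

(c) Suppose she is the $k$-th gate, where $k\le m$, and has signal $+$. If she waits and her partner does not respond, her weight is $z_k+h+\ell$, and (4) applies. If her partner responds, she is covered by (d).

(d) Any other agent learns from the switch at most where the lead stopped and that some earlier collector has signal $+$. The latter fact has nonnegative weight. Her weight is thus at least $y-\ell$ if $m=0$, and at least $y-2\ell$ otherwise. Tuning and (5) apply.

Anything else she learns is as described in Case 1. It lowers her weight by more than $O(\sigma)$ only in a probe, where the first collector is known to have signal $-$ and a surviving wave may be mistaken for the run. These facts affect only the events in (a) and (d) in which some collector has signal $+$. On those events her weight is at least $B-C$.

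*Case 3: she is part of the run.*

If she waits, the run stops with her. What she knows about her own half, including her signal, has weight $x(v)$ for some nonempty node or success $v$. This exceeds $h$. So if no messenger comes, her outcome is good by Lemma 6(c).

If a messenger comes, she is cut off on the inner side, and its arrival gives her weight at least $B-C$. She learns no further signals unless the messenger of some round $k$ finds her among the collectors of probe $k$ or of the first switch of screen $k$.

By (O), in the probe the tester of $u_k$ had signal $+$. In the screen, the run was on its way to $u_k$, and $x(u_k)>h+\ell$. Either way, her weight exceeds that of a waiting collector in her place by at least $h+\ell$. We conclude as in Case 2(b). ∎

### A.9 Completing the proof

We show that the fixed point is an equilibrium of the unrestricted game.

Consider first a core agent other than a seed. When the script tells her to adopt before $T_0$, all her possible outcomes are good by Lemma 8. So she cannot gain by postponing.

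When the script tells her to wait, it leads her either to adopt before $T_0$ with only good outcomes possible, or to reach a bad outcome and continue optimally. Compared with adopting at once, she loses at most $O(1-\delta^{T_0})$ from discounting. By Lemma 7 she gains a fixed amount at some bad outcome. The probability of that outcome is bounded below independently of $\delta$, because play in a core before $T_0$ depends on $\delta$ only through $\epsilon$, which satisfies (6). So waiting is optimal for $\delta$ near one.

For an agent outside the cores, (8) and (9) give $e^h\lambda=1-\pi+O(\sigma^2)<1$. The proof of Lemma 5(b), started in period zero, shows that the script is optimal for her.

A seed who does not fire sees only messengers and distant waves. By Lemmas 4 and 8, following them at once is optimal. The proof of Lemma 5(b) then shows that her best plan is either to adopt in period zero or to wait according to the script. With signal $+$ she is indifferent between these plans. With signal $-$ the first has negative payoff. Hence the profile is an equilibrium.

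It remains to bound the errors. In state $H$, a wave reaches any given agent before $T$ with probability $1-O(\sigma)$. So $\mathbb P_H[\tau_i\ge T]=O(\sigma)$.

In state $L$, she adopts before $T$ only if a seed of her own core fires or a distant wave reaches her. This has probability at most $2\epsilon+o(1)=O(\sigma)$. In equilibrium no agent adopts with negative weight, so
$$\mathbb P_L[T\le\tau_i<\infty]\le\mathbb P_H[T\le\tau_i<\infty]=O(\sigma).$$
Thus $p_i\ge1-O(\sigma)$, uniformly in $i$. Since $\sigma$ can be taken arbitrarily small, the theorem follows. ∎

## Appendix B. Proof of Theorem 2

Treat private randomization as part of the signal. Let $\kappa=(\varepsilon/(1-\varepsilon))^M$. Every event determined by one group's signals has likelihood ratio in $[\kappa,1/\kappa]$.

Modify the strategies so that nobody adopts after a history she faces with probability zero. This does not change play. The only property of equilibrium we use is that agents adopt only when state $H$ is at least as likely as state $L$.

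Let $i_n\in C_n$ and $j_n\in C_{n+1}$ be the ends of the $n$-th link. Let $X_n$ be the adoption time of $j_n$ if $i_n$ never adopts, and let $X_n'$ be that of $i_n$ if $j_n$ never adopts. These times depend on signals on opposite sides of the link, so they are independent given $\theta$.

We first show, by the induction that HPT use for trees, that for all finite $t$,
$$\mathbb P_H[X_n=t]\ge\mathbb P_L[X_n=t],\tag{10}$$
and likewise for $X'_n$. Suppose both inequalities hold before $t$. Then $\mathbb P_H[X'_n\ge t]\le\mathbb P_L[X'_n\ge t]$. If the right side is zero, our modification ensures that $X_n\ne t$.

Otherwise, note that $\{X_n=t,\ X'_n\ge t\}$ is the event that $j_n$ adopts in period $t$ without having seen $i_n$ adopt. She knows when this event occurs, so
$$\mathbb P_H[X_n=t]\,\mathbb P_H[X'_n\ge t]\ge\mathbb P_L[X_n=t]\,\mathbb P_L[X'_n\ge t].$$
This gives (10). The argument for $X_n'$ is symmetric.

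Fix a horizon $T$, and put
$$W_n=\{X_n\le T-n\},\qquad a_n=\mathbb P_H[W_n^c],\qquad b_n=\mathbb P_L[W_n].$$
The time $X_{n-1}$ is a function of $X_n$ and the signals in $C_n$. On $W_n^c$, whether $W_{n-1}$ occurs depends on those signals alone. Let $e_\theta$ be the probability that they cause it to occur, so that $e_L\ge\kappa e_H$.

Let $D_\theta=\mathbb P_\theta[W_n\setminus W_{n-1}]$. Splitting this event by the value of $X_n$ and using (10) gives $D_H\ge\kappa D_L$. Now
$$a_{n-1}=a_n(1-e_H)+D_H,\qquad b_{n-1}=b_n+(1-b_n)e_L-D_L.$$
Hence $\Phi_n=a_n+\kappa b_n$ satisfies
$$\Phi_{n-1}\ge(1-e_H)\Phi_n+e_H\big(\kappa b_n+\kappa^2(1-b_n)\big)\ge\min\{\Phi_n,\kappa^2\}.$$
Since $\Phi_{T+1}=1$, we get $\Phi_0\ge\kappa^2$. Letting $T\to\infty$,
$$\mathbb P_H[X_0=\infty]+\mathbb P_L[X_0<\infty]\ge\kappa^2.$$

By (10), the left side is the overlap $\sum_t\min\{\mathbb P_H[X_0=t],\mathbb P_L[X_0=t]\}$ of the two laws of $X_0$, where the sum includes $t=\infty$. The same bound holds for $X'_{-1}$. The two laws of the signals in $C_0$ have overlap at least $\kappa$.

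These three objects are conditionally independent, so their joint laws have overlap at least $\kappa^5$. Together they determine the adoption time of every agent in $C_0$. Any guess of $\theta$ based on them is wrong with probability at least $\kappa^5/2$. Thus $p_i\le1-\kappa^5/2$ for $i\in C_0$, and the same argument applies to every group. ∎
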